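\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\cw}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Extensions of finite irreducible conformal modules for $K'_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute $\Ext^1$ between any two finite irreducible modules over the conformal superalgebra $K'_4$, and thereby classify its finite modules of length two. We also compute $\Ext^1$ between any two finite Verma modules, describe the blocks, and show that every block is wild.
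\end{abstract}
\maketitle

\section{Introduction}

The finite simple Lie conformal superalgebras were classified by Fattori and Kac \cite{FK}, and their finite irreducible modules are known by \cite{CK,CL,BKLR,BKL,BKL2,MZ,BC}. The last case, $K'_4$, was settled by Bagnoli and Caselli \cite{BC}. They found all singular vectors in the finite Verma modules over the annihilation superalgebra $\g=\mathcal A(K'_4)$, that is, all morphisms between these modules. Bagnoli \cite{Ba} then computed the homology of the resulting complexes. More recently, the cuspidal modules over the corresponding superconformal algebra were classified in \cite{MMZ} and studied by means of tensor modules in \cite{HL}.

Finite modules are not completely reducible, so the irreducible ones leave open the extension problem. Cheng, Kac and Wakimoto \cite{CKW1,CKW2} solved it for the Virasoro, current and Neveu--Schwarz conformal algebras, and Lam \cite{La} for supercurrent algebras. The Virasoro case goes back to Feigin and Fuchs \cite{FF}. The closest work for $K'_4$ that we know of is by Ben Ammar, Ben Fraj and Omri \cite{BBO}. They computed the first cohomology of the contact superalgebras with coefficients in differential operators between scalar densities. In our setting this corresponds to Verma modules induced from characters on which the center of $\g$ vanishes.

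In this paper we solve the extension problem for $K'_4$ with no restriction on the weights (Theorem \ref{main}). Between irreducible Verma modules there are large families of extensions of degree $0$, $1$ and $2$, and none of degree greater than $4$. Extensions of degree $3$ and $4$ occur only along four lines and two parabolas in the space of weights. The main theorem of \cite{BC} is the computation of $H^0(\g_{>0},M)$ for all finite Verma modules $M$; we obtain $H^1(\g_{>0},M)$ (Corollary \ref{verma}). Every block turns out to be wild (Corollary \ref{blocks}), so no similar list can be expected for modules of arbitrary length. We do not compute higher $\Ext$ groups.

In low degree we count cocycles on $\g_{>0}$. To bound the degree we grade $\g$ by the Cartan element of one factor of $\mathfrak{so}(4)$ and study the two highest weight spaces of an extension. Gradings of this kind were used for irreducible modules in \cite{MZ,MMZ}. We also use the conformal duality of \cite{BKLR,CCK}.

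In section 2 we fix the notation, and in section 3 we recall what is known on Verma modules. In section 4 we state the classification and treat degrees $\le0$. Section 5 contains the bound on the degree. Sections 6 and 7 deal with degrees $1,2$ and $3,4$, section 8 with pairs of critical weights, and section 9 with the consequences.

\section{Preliminaries on the annihilation superalgebra}

We use the realization $\g=K(1,4)_+\oplus\C C$ of \cite{BC}, graded by the adjoint action of $t$. Let $V=\langle\xi_1,\dots,\xi_4\rangle$, with $(\xi_i,\xi_j)=\delta_{ij}$, and let $\xi_*=\xi_{1234}$. The algebra $\mathfrak{so}(4)=\bigwedge^2V$ acts by $\xi_{ij}.\xi_k=\delta_{ik}\xi_j-\delta_{jk}\xi_i$. It is the sum of two copies $\s_x=\langle e_x,h_x,f_x\rangle$ and $\s_y=\langle e_y,h_y,f_y\rangle$ of $\mathfrak{sl}_2$, on which the Hodge operator ($*\xi_{12}=\xi_{34}$) is $-1$ and $+1$ respectively.

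The superalgebra $\g$ is spanned by
\[
L(f)=f,\quad G_w(f)=fw,\quad A(f)=fA,\quad \theta_w(f)=f\partial_w\xi_*,\quad C(f)=f(0)C-f'\xi_*,
\]
with $f\in\C[t]$, $w\in V$, $A\in\mathfrak{so}(4)$. The bracket of \cite{BC} reads as follows. We have $[L(f),R(g)]=R(2fg'-kf'g)$, where $k=2,1,0,0,-1$ for $R=L,G_w,A,C,\theta_w$, and
\begin{equation}\label{br}
\begin{aligned}
&[A(f),A'(g)]=[A,A'](fg),\qquad [A(f),\theta_w(g)]=\theta_{Aw}(fg),\\
&[A(f),G_w(g)]=G_{Aw}(fg)+\theta_{(*A)w}(f'g),\qquad [C(f),G_w(g)]=-\theta_w(f'g),\\
&[G_w(f),G_{w'}(g)]=(w\wedge w')(fg'-f'g)-(w,w')L(fg),\\
&[G_w(f),\theta_{w'}(g)]=(*(w\wedge w'))(fg)-(w,w')C(fg).
\end{aligned}
\end{equation}
The remaining brackets vanish. We put $\Theta=-\frac12L(1)$, so that $[R(f),\Theta]=R(f')$. We abbreviate $\theta_w=\theta_w(1)$ and $\theta_i=\theta_{\xi_i}$. The subalgebra $\g_{>0}$ is generated by $\g_1$.

The vectors $w_{++}=\xi_2+i\xi_1$, $w_{--}=\xi_2-i\xi_1$, $w_{+-}=-\xi_4+i\xi_3$, $w_{-+}=\xi_4+i\xi_3$ form a standard weight basis of $V\cong\C^2\otimes\C^2$. We have $(w_{++},w_{--})=2=-(w_{+-},w_{-+})$ and
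\begin{equation}\label{wedge}
\begin{aligned}
w_{++}\wedge w_{--}&=-h_x-h_y,& w_{++}\wedge w_{+-}&=2e_x,& w_{++}\wedge w_{-+}&=2e_y,\\
w_{+-}\wedge w_{-+}&=h_x-h_y,& w_{-+}\wedge w_{--}&=-2f_x,& w_{+-}\wedge w_{--}&=-2f_y.
\end{aligned}
\end{equation}
A subscript $w_{\ep\delta}$ is shortened to $\ep\delta$. Put
\[
u=C-t,\quad v=-C-t,\quad X_w=\tfrac12(G_w(t)-\theta_w),\quad Y_w=\tfrac12(G_w(t)+\theta_w).
\]
Then $\g_1=V\otimes\langle X,Y\rangle$ and $\theta=Y-X$. Denoting by subscripts the projections to $\s_x$ and $\s_y$, we have
\begin{equation}\label{XY}
[w,X_{w'}]=(w\wedge w')_x+\tfrac12(w,w')u,\qquad [w,Y_{w'}]=(w\wedge w')_y+\tfrac12(w,w')v.
\end{equation}
Let $\Delta=w_{++}w_{+-}\in U(\g_{<0})$. If a vector $z$ is killed by $e_y$, $X_{-+}$ and $Y_{-+}$, then \eqref{XY} gives
\begin{equation}\label{Delta}
X_{-+}\Delta z=w_{++}(u-h_x)z,\qquad Y_{-+}\Delta z=w_{++}(v+h_y+2)z.
\end{equation}
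A reflection of $V$ induces an automorphism of $\g$ which exchanges $\s_x$ with $\s_y$ and $C$ with $-C$. We refer to it as the \emph{symmetry}.

\section{Verma modules}

For a weight $\mu=(m,n,\mu_t,c)$ of $(h_x,h_y,t,C)$, with $m,n\in\Z_{\ge0}$, let $F_\mu$ be the irreducible $\g_0$-module of highest weight $\mu$. Let $M(\mu)\cong\C[\Theta]\otimes\bigwedge V\otimes F_\mu$ be the finite Verma module, and $I(\mu)=M(\mu)/\rad M(\mu)$ its irreducible quotient. The component of degree $j$ of these modules is the $t$-eigenspace of eigenvalue $\mu_t-j$. Modules are considered up to parity change. We write
\[
\mu[p,q;d]=(m+p,\,n+q,\,\mu_t-d,\,c),
\]
and use this symbol only when $m+p,n+q\ge0$. The letters $\ep,\delta$ denote signs.

We also write $u=c-\mu_t$ and $v=-c-\mu_t$ for the values of $u,v$ on $F_\mu$, and put
\[
A_+=u-m,\quad A_-=u+m+2,\quad B_+=v-n,\quad B_-=v+n+2.
\]
The components of $M(\mu)_1=V\otimes F_\mu$ have weights $\mu[\ep,\delta;1]$. By \eqref{XY}, an element $S\in\langle X,Y\rangle$ acts on such a component as $\ell_{\ep\delta}(S)$ times a fixed nonzero map to $V^*\otimes F_\mu$, where
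\begin{equation}\label{ell}
\ell_{\ep\delta}(X)=A_\ep,\qquad \ell_{\ep\delta}(Y)=B_\delta .
\end{equation}
This component survives in $I(\mu)$ if and only if $\ell_{\ep\delta}\ne0$.

We call $\mu$ \emph{critical} if $A_+A_-=B_+B_-=0$, and \emph{generic} otherwise. The critical weights are
\[
\cw{a,b}=\Big(|a+1|-1,\ |b+1|-1,\ -\frac{a+b}2,\ \frac{a-b}2\Big),\qquad a,b\in\Z\setminus\{-1\};
\]
here $u=a$ and $v=b$. The weight $0=\cw{0,0}$ gives the trivial module $I(0)=\C$. For $\mu=\cw{a,b}\neq\cw{-2,-2}$ we put $\mu^+=\cw{a+j,b+j}$, where $j\ge1$ is the least integer for which this is defined.

\begin{thm}[\cite{BC,Ba}]\label{known}
The module $M(\mu)$ has a nontrivial singular vector if and only if $\mu$ is critical and $\mu\ne\cw{-2,-2}$. In that case the nontrivial highest weight singular vector is unique up to a scalar, and has weight $\mu^+$. The morphisms $M(\mu^+)\to M(\mu)$ form complexes. These are exact except at $M(0)$ and $M(\cw{-3,-3})$, where the homology is $\C$.
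\end{thm}

A nonzero proper submodule of $M(\mu)$ contains a nontrivial singular vector. So the image of $M(\mu^+)$ is the socle of $M(\mu)$, and it is isomorphic to $I(\mu^+)$. In particular every nontrivial $I(\mu)$ is free over $\C[\Theta]$. By exactness, $\rad M(\mu)\cong I(\mu^+)$ if $\mu\ne\cw{-3,-3}$, whereas $\rad M(\cw{-3,-3})$ is a nonsplit extension of $\C$ by its submodule $M(\cw{-2,-2})$.

\begin{rem}\label{rad2}
Suppose $\mu^+=\mu[\ep,\delta;1]$. Then the degree $2$ part of $\rad M(\mu)$ is $I(\mu^+)_1$. Its components are $\mu[0,0;2]$, $\mu[2\ep,0;2]$ and $\mu[0,2\delta;2]$, each occurring once.
\end{rem}

The conformal dual $N\mapsto N^*$ is an exact involution on modules that are finite and free over $\C[\Theta]$ \cite{BKLR}. By its definition, it turns a basis with $t$-eigenvalues $\tau_i$ into one with eigenvalues $-2-\tau_i$. By \cite{CCK},
\[
M(\mu)^*\cong M(\mu^\vee),\qquad \mu^\vee=(m,n,2-\mu_t,-c).
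\]
Note that $\cw{a,b}^\vee=\cw{-a-2,-b-2}$. Put $\mu'=\mu^\vee$ if $\mu$ is generic, and $\mu'=(\mu^\vee)^+$ if $\mu\ne0$ is critical. This is an involution of the nonzero weights. The module $I(\mu)^*$ is a submodule of $M(\mu^\vee)$ of the same rank as $I(\mu)$. Hence $I(\mu)^*\cong I(\mu')$, unless $\mu$ is one of the two \emph{special} weights $\cw{1,1}$, $\cw{-2,-2}$. For these, $I(\mu)^*$ has socle $I(\mu')$ and quotient $\C$.

\section{Extensions}

Let $e(\lambda,\mu)=\dim\Ext^1_\g(I(\lambda),I(\mu))$ be the dimension of the space of extensions
\[
0\to I(\mu)\to E\to I(\lambda)\to0 .
\]
We call $d=\mu_t-\lambda_t$ the \emph{degree} of the extension. The symbols $m,n,c,A_\ep,B_\delta$ always refer to $\mu$. We let $\chi_{\mathcal P}$ be $1$ if $\mathcal P$ holds and $0$ otherwise.

\begin{thm}\label{main}
We have $e(\lambda,\mu)=0$ except in the following cases.

\smallskip\noindent\textup{(I)} Both $\lambda$ and $\mu$ are generic, and
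\[
\begin{array}{l|l|l}
\lambda&\text{condition}&e(\lambda,\mu)\\ \hline
\mu&&2\\
\mu[\ep,\delta;1]&&1\\
\mu[2\ep,0;2]&n=0\text{ or }A_\ep=0&1\\
\mu[0,2\delta;2]&m=0\text{ or }B_\delta=0&1\\
\mu[0,0;2]&&\chi_{(m,n)\ne(0,0)}+\chi_{m=n,\ c=0}\\
\mu[1,1;3]&(m,n)=(0,0),\ \mu_t=c^2&1\\
\mu[-1,-1;3]&(m,n)=(1,1),\ \mu_t=5-c^2&1\\
\mu[1,-1;3]&(m,n)=(0,1),\ c=3/2&1\\
\mu[-1,1;3]&(m,n)=(1,0),\ c=-3/2&1\\
\mu[0,0;4]&(m,n)=(0,0),\ c=\pm1&1
\end{array}
\]

\noindent\textup{(II)} The weight $\lambda$ is generic and $\mu=\cw{a,b}\ne0$. Then $e(\lambda,\mu)=1$ for
\begin{itemize}
\item $\lambda=\mu[\ep,\delta;1]$;
\item $\lambda=\mu[2\ep,0;2]$, if $n=0$ and $A_\ep\ne0$;
\item $\lambda=\mu[0,2\delta;2]$, if $m=0$ and $B_\delta\ne0$;
\item $\lambda=\mu[0,0;2]$, if $(m,n)\ne(0,0)$ and either $a=b$ or $-2\in\{a,b\}$.
\end{itemize}

\noindent\textup{(III)} The weight $\lambda\ne0$ is critical and $\mu$ is generic. Then $e(\lambda,\mu)=e(\mu',\lambda')$ is given by \textup{(II)}.

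\smallskip\noindent\textup{(IV)} Both weights are critical. Then $e(\mu^+,\mu)=2$ whenever $\mu^+$ is defined, and $e(\mu,\mu^+)=1$ if moreover $\mu\ne\cw{-3,-3}$. In addition,
\[
e(\cw{-3,-3},0)=e(0,\cw{-2,-2})=1,\qquad e(\cw{-2,-2},\cw{-2,-2})=2 .
\]
\end{thm}

\begin{rem}
The extended annihilation superalgebra of $K'_4$ is the direct sum of $\g$ and the central line $\C(\partial-\Theta)$. So the finite irreducible $K'_4$-modules are the modules $I(\mu)_\alpha$ on which $\partial=\Theta+\alpha$, with $\alpha\in\C$, and
\[
\dim\Ext^1_{K'_4}(I(\lambda)_\alpha,I(\mu)_\beta)=\chi_{\alpha=\beta}\,\big(e(\lambda,\mu)+\chi_{\lambda=\mu}\big).
\]
\end{rem}

Let $N$ be a subquotient of a Verma module, and let $\cH(\lambda,N)$ be the multiplicity of $F_\lambda$ in $H^1(\g_{>0},N)$. The center of $\g_0$ has dimension $2$. So Shapiro's lemma and the Hochschild--Serre theorem give
\begin{equation}\label{HS}
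\dim\Ext^1(M(\lambda),N)=\cH(\lambda,N)+2\dim\Hom(M(\lambda),N).
\end{equation}
For irreducible $N$ we also have the exact sequence
\begin{multline}\label{LES}
0\to\Hom(\rad M(\lambda),N)\to\Ext^1(I(\lambda),N)\\
\to\Ext^1(M(\lambda),N)\to\Ext^1(\rad M(\lambda),N).
\end{multline}
For $d\ge1$ this gives $e(\lambda,\mu)\le\cH(\lambda,I(\mu))$, with equality if $\lambda$ is generic. A cocycle on $\g_{>0}$ is determined by its restriction to $\g_1$. Therefore, if $d\ge1$ and $e(\lambda,\mu)\ne0$, then
\begin{equation}\label{shift}
\begin{gathered}
F_\lambda\subset V\otimes I(\mu)_{d-1},\quad\text{and so}\quad \lambda=\mu[p,q;d]\\
\text{with }\ p\equiv q\equiv d\!\!\pmod2,\quad |p|,|q|\le3,\quad |p|+|q|\le4 .
\end{gathered}
\end{equation}

\begin{lem}\label{neg}
Theorem \ref{main}, apart from \textup{(III)}, holds if $\lambda\neq\mu$ and $d\notin\Z_{>0}$. It also holds if $\lambda=0$ or $\mu=0$.
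\end{lem}

\begin{proof}
In the first case \eqref{HS} and \eqref{LES} give $e(\lambda,\mu)=\dim\Hom(\rad M(\lambda),I(\mu))$, and the radicals were described in section 3.

Let $\mu=0$. We have $e(0,0)=0$ because $\g$ is perfect. The space $H^1(\g_{>0},\C)=\g_1^*$ consists of two copies of $F_{\cw{1,1}}$. So for $d\ge1$ we have $e(\lambda,0)=0$ unless $\lambda=\cw{1,1}$. In particular $e(\cw{2,2},0)=0$, and then \eqref{LES} gives $e(\cw{1,1},0)=2$.

Let $\lambda=0\ne\mu$, and let $E$ be a nonsplit extension. The $\C[\Theta]$-torsion of $E$ is a submodule, so $E$ is free. Then $E^*$ is a nonzero proper submodule of $I(\mu)^*$. Hence $\mu$ is special and $E^*$ is the socle of $I(\mu)^*$, which gives $e(0,\mu)\le1$. The two extensions exist: they are $M(0)$ and $\rad M(\cw{-3,-3})$.
\end{proof}

\begin{lem}\label{dual}
Let $\lambda,\mu\ne0$, with $\mu$ not special. If $\lambda$ is special, assume also $\mu\ne\cw{2,2}$. Then $e(\lambda,\mu)=e(\mu',\lambda')$. In particular \textup{(III)} holds.
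\end{lem}

\begin{proof}
By duality $e(\lambda,\mu)=\dim\Ext^1(I(\mu'),I(\lambda)^*)$. If $\lambda$ is special, then $\mu'$ is different from $\cw{1,1}$ and $\cw{-3,-3}$. So $e(\mu',0)=0$, and $I(\lambda)^*$ may be replaced by its socle.
\end{proof}

\begin{lem}\label{self}
We have $e(\mu,\mu)=2$ if $M(\mu)$ is irreducible, and $e(\mu,\mu)=0$ otherwise.
\end{lem}

\begin{proof}
The first claim is \eqref{HS}. Let $\mu=\cw{a,b}\ne\cw{-2,-2}$, and let $E$ be a self-extension of $I(\mu)$, graded by generalized eigenspaces of $t$. It splits as soon as $u$ and $v$ act on $E_0$ by scalars.

If $\mu^+=\mu[\ep,\delta;1]$, the corresponding component of $V\otimes E_0$ maps to zero in $E$. Applying $X$ and $Y$, we see from \eqref{ell} that $A_\ep$ and $B_\delta$, viewed as operators, vanish on $E_0$.

Otherwise we may assume $b=-2$, by symmetry. If $a\ge0$, then $\Delta z=0$ for every highest weight vector $z\in E_0$, while $w_{++}$ is injective on such vectors. So \eqref{Delta} gives $u=m$ and $v=-2$ on $E_0$. If $a\le-3$, then $\mu'=\cw{-a-1,1}$ falls under the first case, and Lemma \ref{dual} applies.
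\end{proof}

From now on we assume $\lambda,\mu\ne0$ and $d\ge1$.

\section{A bound on the degree}

Put $h=h_x$, and let $\g=\bigoplus_{j=-2}^2\g^{[j]}$ be the decomposition into eigenspaces of $h$. The subalgebra $\g^{[0]}$ is spanned by the $L(f)$ and by the \emph{currents} $h(f)$, $C(f)$, $A(f)$ with $A\in\s_y$. The space $\g^{[\pm1]}$ is spanned by the $G_{\pm\delta}(f)$ and $\theta_{\pm\delta}(f)$.

Let $Q$ be a nontrivial irreducible module, and let $P\ge1$ be the largest eigenvalue of $h$ on $Q$. By the PBW theorem the eigenspace $Q^P$ is an irreducible $\g^{[0]}$-module. So $Q^P=\C[\Theta]\otimes Z$, where $Z$ is killed by the positive part of $\g^{[0]}$ and is an irreducible $\s_y$-module. Let $r$ be the highest weight of $Z$, and $\tau$ the eigenvalue of $t$ on $Z$. On $Q^P$ a current $A(t)$ acts as $\partial_\Theta\otimes A$, and $L(t^2)\Theta z=2\tau z$ for $z\in Z$.

\begin{lem}\label{tops}
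For $Q=I(\mu)$ the triple $(P,r,\tau)$ equals
\[
\begin{array}{ll}
(m+2,\ n,\ \mu_t-2)&\text{if $\mu$ is generic, or $\mu=\cw{a,b}$ with $a\le-2$;}\\
(m+1,\ n-\sgn b,\ \mu_t-1)&\text{if $\mu=\cw{a,b}$ with $a\ge0$, $b\ne0$;}\\
(m,\ 0,\ \mu_t)&\text{if $\mu=\cw{a,0}$ with $a\ge1$.}
\end{array}
\]
\end{lem}

\begin{proof}
In $M(\mu)$, the eigenspace $h=m+2$ is generated over $\C[\Theta]$ by the component $\mu[2,0;2]$. If $A_+\ne0$, this component survives in $I(\mu)$ by \eqref{Delta}. If $a\ge0$ it does not: it is singular for $b=-2$, and otherwise Remark \ref{rad2} applies. The vectors with $h>m$ lie in the $U(\g_{<0})$-span of the components $\mu[1,\delta;1]$, and \eqref{ell} tells which of these survive.
\end{proof}

If $P\ge2$, we call $\widehat Q=(P-2,r,\tau+2,c)$ the \emph{label} of $Q$. It equals $\mu$ in the first case of Lemma \ref{tops}, and $\cw{a-1,b-1}$ if $a,b\ge1$. Passing from $I(\mu)$ to $I(\mu')$ preserves $P$ and $r$, sends $\tau$ to $-2-\tau$, and applies $\vee$ to the label.

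\begin{prop}\label{bound}
Let $Q\not\cong N$ be nontrivial irreducible modules with data $(P,r,\tau)$ and $(P',r',\tau')$, such that $\Ext^1(Q,N)\ne0$. Suppose $p=P-P'\ge0$ and $D=\tau'-\tau\ge3$.
\begin{enumerate}
\item If $p\ge2$, then $D\le p$.
\item If $p=1$, then $D=3$ and $r'=r\pm1$. If moreover $P\ge3$, one of the following holds:
\begin{enumerate}
\item $r=0$, $r'=1$ and $2c=P$;
\item $P=3$, $r=1$, $r'=0$ and $\tau'+2=c^2$;
\item $\widehat N\in\{\cw{1-P,1},\cw{P-3,P-3},\cw{P-3,-2}\}$, or $\widehat Q=\cw{-P,1}$.
\end{enumerate}
If $P\geq 3$ and \textup{(c)} does not hold, then $\dim\Ext^1(Q,N)=1$.
\item If $p=0$, then $D=4$, $r=r'=0$ and $2c=\pm P$. If $2c=P$, then $\dim\Ext^1(Q,N)=1$.
\end{enumerate}
\end{prop}

We first set up some notation. Let $E$ be a nonsplit extension of $Q$ by $N$. The nilpotent parts of $t$ and $C$ are endomorphisms of $E$, so they vanish. Since $\exp\pi i(t+h)$ commutes with $\g$, we have $D\equiv p\pmod 2$. We lift $Z$ to an $\s_y$-submodule of $E^P$ on which $t=\tau$. The lift is unique if $p\ge1$. We write $Z'\subset N^{P'}$ for the analogue of $Z$.

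Let $W$ be the standard $\s_y$-module, with basis $\mathsf w_\pm$. The operator
\[
\Sigma=h_y\otimes h_y+2e_y\otimes f_y+2f_y\otimes e_y
\]
splits $W\otimes Z$ into eigenspaces $Z_\sigma$. Here $\sigma=r$ on the component of highest weight $r+1$, and $\sigma=-r-2$ on the component of highest weight $r-1$, which is present if $r\ge1$. For a family $R_w(f)$ and $\zeta=\sum\mathsf w_\delta\otimes z_\delta$, $\nu\in E$, we put
\[
R_-(f)\zeta=\sum_\delta R_{-\delta}(f)z_\delta,\qquad
R_+(g)\nu=\mathsf w_+\otimes R_{+-}(g)\nu-\mathsf w_-\otimes R_{++}(g)\nu .
\]
Let $\Sigma(f)$ be obtained from $\Sigma$ by using currents in the second factor. On $W\otimes E^P$, formulas \eqref{br} and \eqref{wedge} give
\begin{equation}\label{pair}
\begin{aligned}
G_+(g)G_-(f)&=(h-\Sigma)(gf'-g'f)+2L(fg),& \theta_+(g)\theta_-(f)&=0,\\
G_+(g)\theta_-(f)&=(2C-h-\Sigma)(fg),& \theta_+(g)G_-(f)&=(2C+h+\Sigma)(fg).
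\end{aligned}
\end{equation}
Put
\[
B_w(f)=G_w(f)+\theta_w(f'),\qquad \alpha_\sigma=\sigma-\tau-c,\qquad \beta_\sigma=\tfrac12(P+\sigma)-c .
\]
On $Z_\sigma$, in $Q$, we have $G_+(1)B_-(t)=-2\alpha_\sigma$ and $G_+(1)\theta_-(1)=-2\beta_\sigma$. A vector of $Q^{P-1}$ killed by $\g^{[1]}$ generates a proper submodule, so it is zero. Hence, in $E$,
\begin{equation}\label{inN}
\g^{[-1]}_jZ\subset N\ \ (j\ge3),\qquad
\big(\beta_0B_-(t)-\alpha_0\theta_-(1)\big)Z_\sigma\subset N\ \ \text{if }\alpha_\sigma\beta_0=\beta_\sigma\alpha_0 .
\end{equation}
If $p\ge1$, then $Z$ is killed by the positive part of $\g^{[0]}$. As $E$ does not split,
\begin{equation}\label{gen}
N\subset U(\g)Z=\C[\Theta]\,U(\g^{[-1]}+\g^{[-2]})Z .
\end{equation}

\begin{proof}[Proof of Proposition \ref{bound}]
\textbf{1)} Let $p\ge2$. Then $N^{P-1}=0$, so the spaces in \eqref{inN} vanish. For a highest weight vector $z\in Z$ we get a relation $(\beta_0B_{-+}(t)-\alpha_0\theta_{-+}(1))z=0$ with $(\alpha_0,\beta_0)\ne0$.

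Let $i\ge2$, and apply to this relation $\theta_{--}(t^{i-1})$ and $B_{--}(t^i)$, both of which kill $z$. Since $[B_{--}(f),B_{-+}(g)]=0$, we obtain $\beta_0f_x(t^i)z=\alpha_0f_x(t^i)z=0$. So all elements of $\g^{[-1]}+\g^{[-2]}$ of degree at least $3$ kill $Z$. The other homogeneous elements of $\g^{[-j]}$ have degree at most $j$. By \eqref{gen} and the PBW theorem, $D\le p$.

\smallskip\textbf{2)} Let $p=1$ and $D=2i+1$. By \eqref{inN}, $\g^{[-1]}_jZ=0$ for $j>D$. So \eqref{gen} gives $Z'=\g^{[-1]}_DZ$. Thus $r'=r\pm1$, and there is an equivariant projection $\pi\colon W\otimes Z\to Z'$, nonzero on one component $Z_\sigma$. We can write
\[
B_-(t^{i+1})=x\pi,\qquad\theta_-(t^i)=y\pi .
\]
The pair $(x,y)\in\C^2$ depends linearly on the class of $E$, and it is nonzero for every nonsplit $E$.

Put $J=h+2C$. For $R=B,\theta$ and $A\in\s_y$, formulas \eqref{br} give
\begin{equation}\label{cur}
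\begin{gathered}
{}[J(t),R_-(f)]=-R_-(tf),\qquad [A(t),R_w(f)]=R_{Aw}(tf),\\
[C(t),B_-(f)]=-\theta_-(f),\qquad [C(t),\theta_-(f)]=0,\\
[L(t^2),B_-(t)]=[L(t^2),\theta_-(1)]=2\theta_-(t).
\end{gathered}
\end{equation}
We need two facts on $\pi$. On $Z_\sigma$ we have $(\sigma+1)\pi\circ(A\otimes1)=A\pi$. If $r\ge1$, then $\pi\circ(A\otimes1)$ is nonzero on the other component for some $A$, because $W\otimes Z$ is irreducible under $\s_y\oplus\s_y$.

Suppose $i\ge2$. Then $B_-(t^i)=x'\Theta\pi$ and $\theta_-(t^{i-1})=y'\Theta\pi$ for some scalars $x',y'$. Applying $A(t)$, the second fact forces $r=0$, and the first then gives $(x',y')=(x,y)$. Applying $J(t)$ gives $P'+2c=-1$, so $c\ne0$. Applying $C(t)$ gives $cy=0$ and $cx=-y$. Hence $x=y=0$, a contradiction. Therefore $D=3$.

Write $\alpha=\alpha_\sigma$ and $\beta=\beta_\sigma$. The second operator in \eqref{inN} equals $s\Theta\pi$ on $Z_\sigma$, for some scalar $s$. Its analogue for the other component vanishes. Applying $A(t)$ to the latter gives
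\begin{equation}\label{E0}
(\beta-\sigma-1)x=(\alpha-2\sigma-2)y\qquad\text{if }r\ge1 .
\end{equation}

Suppose first $\alpha=\beta=0$. Then $B_-(t)=s_1\Theta\pi$ and $\theta_-(1)=s_2\Theta\pi$ on $Z_\sigma$. By \eqref{cur},
\[
y=-cs_1,\qquad cs_2=0,\qquad y=-(P'+2c)s_2,\qquad x=-(P'+2c)s_1 .
\]
So $y=0$. If $r\ge1$, then $x=0$ by \eqref{E0}. If $r=0$, then $2c=P\ne0$, so $s_1=0$ and again $x=0$. This is a contradiction.

So we may take $(\alpha_0,\beta_0)=(\alpha,\beta)\neq0$. Applying $J(t)$, $C(t)$ and $A(t)$ gives
\begin{gather}
\beta x-\alpha y=-(P-1+2c)s,\qquad \beta y=-cs,\label{E1}\\
\beta x-\alpha y=(\sigma+1)s\qquad\text{if }r'\ge1.\label{E2}
\end{gather}
Applying $L(t^2)$ gives $(\beta-\alpha)y=\tau's$, where $\tau'=\sigma+3-\alpha-c$. By \eqref{E1} this becomes
\begin{equation}\label{E3}
\alpha(s-y)=(\sigma+3)s .
\end{equation}
We solve these equations for $P\ge3$. On $\widehat N$ we have $v=\alpha-\sigma-5$, on $\widehat Q$ we have $v=\alpha-\sigma-2$, and on both $u=v+2c$.

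\emph{Let $s=0$.} Then $\alpha y=\beta y=0$, so $y=0$, $x\ne0$ and $\beta=0$. By \eqref{E0} we have $r=0$. This is (a).

\emph{Let $s\ne0$ and $r'\ge1$.} By \eqref{E1} and \eqref{E2} we have $2c=-(P+\sigma)$, so $\beta=-2c$.

If $c=0$, then \eqref{E2} and \eqref{E3} give $\alpha=2$. Since $\sigma=-P$, we get $\widehat N=\cw{P-3,P-3}$.

If $c\ne0$, then $s=2y$ and $\alpha=2\sigma+6$. For $r=0$ this means $\widehat N=\cw{1-P,1}$. For $r\ge1$, equations \eqref{E0} and \eqref{E2} become $(P-1)x=4y$ and $(P+\sigma)x=4(\sigma+2)y$. They force $(P-2)(\sigma+1)=0$, which is impossible.

\emph{Let $s\ne0$ and $r'=0$}, so that $r=1$ and $\sigma=-3$.

If $\alpha\ne0$, then $y=s$ by \eqref{E3}. Hence $\beta=-c$, that is, $P=3$. Now \eqref{E1} and \eqref{E0} read $cx=(2+2c-\alpha)y$ and $(2-c)x=(\alpha+4)y$. They give $\alpha=2-c-c^2$, so $\tau'=c^2-2$. This is (b).

If $\alpha=0$, eliminating $x$ and $y$ gives $(\beta+2)(P-1+2c)=4c$, that is, $P=\pm(2c+1)$. Accordingly $\widehat N=\cw{P-3,-2}$ or $\widehat Q=\cw{-P,1}$.

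Suppose that (c) fails. In case (a) every solution has $y=0$, and in case (b) every nonzero solution has $y\ne0$. This bounds the dimension by $1$.

\smallskip\textbf{3)} Let $p=0$ and $D=2k$ with $k\ge2$. Since $h(t)$ acts on $N^P$ as $P\partial_\Theta$, there is a unique lift $Z$ killed by $h(t)$. Let $z\in Z$, let $A$ be a current and let $j\ge1$. The vector $A(t^j)z$ lies in $N$ and is killed by $h(t)$, so it lies in $Z'$. It therefore vanishes unless $j=k$.

For $j\ge2$, the relation $[L(t^j),A(t)]=2A(t^j)$ now gives $A(t)L(t^j)z=-2A(t^j)z$. Taking first $A=h$, we find $\s_y$-maps $\gamma,\gamma'\colon Z\to Z'$ such that
\[
A(t^k)z=A\gamma z,\qquad L(t^k)z=-2\Theta\gamma z,\qquad L(t^{k+1})z=\gamma'z,
\]
and all other $L(t^j)$ with $j\ge2$ kill $Z$. The pair $(\gamma,\gamma')$ is linear in the class of $E$. It is nonzero, since otherwise $Z$ would generate a complement of $N$. In particular $r=r'$, and we identify $Z'$ with $Z$ as an $\s_y$-module.

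If $k\ge3$, then $[L(t^2),h(t^{k-1})]=2(k-1)h(t^k)$ gives $\gamma=0$. Next, $[L(t^2),L(t^k)]=(2k-4)L(t^{k+1})$ gives $\gamma'=0$. Hence $k=2$. Moreover $[A(t),A'(t)]=[A,A'](t^2)$ shows that $\gamma=0$ if $r\ge1$.

A vector $\nu\in N^{P-1}$ of $t$-eigenvalue $\tau'-1$ has the form $G_-(1)\zeta_0+\Theta\nu_1$, with $\zeta_0\in W\otimes Z'$ and $\nu_1\in\g_1^{[-1]}Z'$. By \eqref{pair}, $\theta_+(1)\nu=(2c+P+\Sigma)\zeta_0$. If $\zeta_0=0$, then $G_+(1)\nu=\Theta\,G_+(t)\nu$.

Suppose $2c+P+\sigma\ne0$, and let $\zeta\in Z_\sigma$. By \eqref{inN} we may take $\nu=\theta_-(t)\zeta$. Then \eqref{pair} gives $\theta_+(1)\nu=G_+(1)\nu=0$ and $G_+(t)\nu=-2\beta_\sigma\gamma\zeta$. So $\beta_\sigma\gamma=0$.

If $\gamma=0$, take instead $\nu=G_-(t^2)\zeta$. Again $\theta_+(1)\nu=G_+(1)\nu=0$, while $G_+(t)\nu=2\gamma'\zeta$. So $\gamma'=0$, which is impossible.

Thus the existence of such a $\sigma$ implies $\gamma\ne0$, $r=0$ and $2c=P$, and then $\gamma$ determines the class of $E$. If there is no such $\sigma$, then $r=0$ and $2c=-P$.
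\end{proof}

When $p<0$ we apply Proposition \ref{bound} to the pair $(I(\mu'),I(\lambda'))$, which has the same $D$ and the opposite $p$. In all such applications below we have $P'>P\ge2$, so $\mu$ is not special, and the hypotheses of Lemma \ref{dual} hold.

\begin{prop}\label{high}
Let $\lambda$ be generic, $d\ge3$ and $e(\lambda,\mu)\ne0$. Then $\mu$ is generic, the pair $(\lambda,\mu)$ appears in the last five rows of \textup{(I)}, and $e(\lambda,\mu)=1$.
\end{prop}

\begin{proof}
Suppose first $\mu=\cw{a,b}$ with $a\ge0$. By Lemma \ref{tops} we have $D\ge d+1\ge4$. Let $m_\lambda$ be the first entry of $\lambda$. By \eqref{shift} we have $a-3\le m_\lambda\le P'+1$, so $|p|\le3$. Only case (3) of Proposition \ref{bound} is possible. Then $D=4$ and $r'=0$ force $b=1$ and $P=P'=a+1$. The condition $2c=\pm P$ reads $a-1=\pm(a+1)$, so $P=1$. This contradicts $P=m_\lambda+2$. By symmetry, $b\ge0$ is excluded as well.

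Hence $\mu$ is generic or $a,b\le-2$. The labels are then $\lambda$ and $\mu$, and $D=d$. If $\lambda=\mu[p,q;d]$, the symmetry allows us to apply Proposition \ref{bound} with $q$ in place of $p$. Case (2c) never occurs, either for the pair or for its dual. Indeed, the label of the submodule is generic or has $a,b\le-2$, and the label of the quotient is generic or has $a,b\ge0$.

If $|p|\ge2$, then (1) and \eqref{shift} give $d=|p|=3$ and $|q|=1$. But (2), applied to $q$, gives $|p|=1$. Therefore $|p|\le1$, and likewise $|q|\le1$.

If $p=q=0$, then (3) gives $d=4$, $m=n=0$ and $c=\pm1$. The dimension is $1$ for $c=1$, and by symmetry for $c=-1$.

Otherwise $d=3$, and by duality we may assume $p=1$. Case (2b) is the row $\mu[1,1;3]$. In case (2a) we have $n=1$, $q=-1$ and $2c=m+3$. Then (2), applied to $q$, shows that one of $m$, $m+1$ is zero. This gives the row $\mu[1,-1;3]$. The other two rows of degree $3$ are the duals of these.

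Finally, none of $\cw{-2,-2}$, $\cw{-2,-3}$, $\cw{-3,-2}$, $\cw{-3,-3}$ satisfies the conditions in these five rows. So $\mu$ is generic.
\end{proof}

\section{Extensions of degree 1 and 2}

\begin{prop}\label{low}
Let $d\le2$ and $N=I(\mu)$. If $\lambda$ is generic, then $\cH(\lambda,N)$ has the value stated for $e(\lambda,\mu)$ in \textup{(I)} and \textup{(II)}. If $\lambda=\mu^+$, then $\cH(\lambda,N)=2$.
\end{prop}

\begin{proof}
The coboundary map is injective on $N_d$, because $N$ is irreducible. In degree $1$ the cohomology is $\Hom(\g_1,F_\mu)/N_1$. So $\mu[\ep,\delta;1]$ has multiplicity $1$, or $2$ if it equals $\mu^+$.

Let $d=2$. The kernel of $S^2\g_1\to\g_2$ has dimension $28$. It is spanned by the relations
\begin{equation}\label{quad}
[S_w,S_w]=0\quad\big(S\in\langle X,Y\rangle,\ (w,w)=0\big),\qquad \sum_i[\theta_i,\theta_i]=0 .
\end{equation}
The former span three copies of $V_{2,2}=S^2\C^2\otimes S^2\C^2$.

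Call \emph{path} a component $\nu=(\ep,\delta)$ of $N_1$ that occurs in $V\otimes F_\lambda$. A cochain $\g_1\otimes F_\lambda\to N_1$ is given by one linear form $\gamma_\nu$ on $\langle X,Y\rangle$ for each path. By \eqref{ell} it is a cocycle if and only if
\begin{align}
&\textstyle\sum_\nu c_\nu\ell_\nu\gamma_\nu=0&&\text{(imposed when $F_\mu\subset V_{2,2}\otimes F_\lambda$)},\label{C1}\\
&\textstyle\sum_\nu c'_\nu\ell_\nu(\theta)\gamma_\nu(\theta)=0&&\text{(imposed when $\lambda=\mu[0,0;2]$)}.\label{C2}
\end{align}
The first is an equation between quadratic forms, and $c_\nu,c'_\nu$ are Clebsch--Gordan constants.

We need the following information on these constants. For $\mathfrak{sl}_2$, a path $m\to m\pm1\to m$ is a multiple of the projection $\Sigma+m+2$, respectively $m-\Sigma$. The identity pairs with $\bigwedge^2\C^2$, and $\Sigma$ pairs with $S^2\C^2$. A path $m\pm2\to m\pm1\to m$ pairs with $S^2\C^2$ only. Hence the constants are nonzero whenever the equation is imposed. If both equations are imposed, then, up to a common factor,
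\[
\frac{c'_{\ep\delta}}{c_{\ep\delta}}=x_\ep y_\delta,\qquad x_+=m+2,\quad x_-=-m,\quad y_+=n+2,\quad y_-=-n .
\]

We now count the solutions and subtract the multiplicity of $F_\lambda$ in $N_2$.

\textbf{1)} Let $\lambda=\mu[2\ep,2\delta;2]$. There is at most one path, so \eqref{C1} has no nonzero solution.

\textbf{2)} Let $\lambda=\mu[2\ep,0;2]$. It occurs once in $M(\mu)_2$. By Remark \ref{rad2}, it disappears from $N_2$ exactly when $\mu$ is critical and $A_\ep=0$.

If $n=0$ there is no equation. The multiplicity is $2-1=1$, unless $\mu$ is critical and $A_\ep=0$. In that case either $b=0$ and there is no path, or $b=-2$, $\lambda=\mu^+$ and the multiplicity is $2$.

If $n\ge1$, the forms $\ell_{\ep+}$ and $\ell_{\ep-}$ are proportional if and only if $A_\ep=0$. For $A_\ep\ne0$ the solutions of \eqref{C1} form a line, and the multiplicity is $0$. For $A_\ep=0$ and generic $\mu$ they form a plane, and the multiplicity is $1$. For $A_\ep=0$ and critical $\mu$ there is only one path, and no nonzero solution.

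The case $\lambda=\mu[0,2\delta;2]$ is symmetric.

\textbf{3)} Let $\lambda=\mu[0,0;2]$. Its multiplicity in $M(\mu)_2$ is $1+\chi_{m>0}+\chi_{n>0}$, and
\[
\ell_{\ep\delta}(\theta)=-2c+\ep(m+1)-\delta(n+1).
\]
Suppose first that $M(\mu)$ has no singular vector of degree $1$.

If $m=n=0$, we obtain $2-\chi_{c\ne0}-1=\chi_{c=0}$. If exactly one of $m,n$ is zero, then \eqref{C2} is nontrivial, and we obtain $4-1-2=1$.

Let $m,n\ge1$. The $\ell_\nu$ span the space of linear forms, so \eqref{C1} has rank $3$. Equation \eqref{C2} follows from it if and only if there is a symmetric tensor $T$ with $T(\ell_\nu,\cdot)=x_\ep y_\delta\,\ell_\nu(\theta)\,\theta$ for all paths $\nu=(\ep,\delta)$. Such a $T$ must be a multiple of $\theta\otimes\theta$. So the condition is that $x_\ep y_\delta$ be constant on the paths with $\ell_\nu(\theta)\ne0$.

The sign of $x_\ep y_\delta$ is $\ep\delta$, and $\ell_{+-}(\theta)\ne\ell_{-+}(\theta)$. Hence the condition implies $\ell_{++}(\theta)=\ell_{--}(\theta)=0$, that is, $m=n$ and $c=0$. The converse is clear. The multiplicity is $8-4-3+\chi_{m=n,\,c=0}$.

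Suppose now that $\mu^+$ has degree $1$. The path with $\ell_\nu=0$ is lost, and the ranks above do not change. By Remark \ref{rad2}, one copy of $F_\lambda$ in $N_2$ is lost too. So the multiplicity drops by $1$, and becomes $\chi_{a=b}$.

These values agree with (I) and (II). The weight $\mu=\cw{-2,-2}$ does not appear in the last item of (II), because it gives the critical weight $\lambda=0$.
\end{proof}

\section{Extensions of degree 3 and 4}

We now construct the extensions allowed by Proposition \ref{high}. By duality and symmetry it suffices to treat three families: $\mu[1,1;3]$, $\mu[1,-1;3]$ and $\mu[0,0;4]$. In all of them $c\ne0$, as $\mu\ne0$.

An equivariant map $\omega\colon\g_1\otimes F_\lambda\to N_{d-1}$ extends to a cocycle on $\g_{>0}$ if and only if it kills the minimal relations of $\g_{>0}$ of degree at most $d$. These relations are given by $H_2(\g_{>0})$.

Fix $\kappa\in\C$ and put $G_i=t\xi_i+\kappa\theta_i$. Then $[G_i,\theta_j]=\delta_{ij}\xi_*+t\,{*\xi_{ij}}$, and the element
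\[
\rho=[\xi_*,G_1]+[t\xi_{12},\theta_2]
\]
vanishes in $\g_3$. Let $\mathfrak q$ be the Lie superalgebra generated by $\g_1$ subject to \eqref{quad}. Since $\mathfrak q_2=\g_2$, we may view $\rho$ as an element of $\mathfrak q_3$.

\begin{lem}\label{H2}
The kernel $H_2(\g_{>0})_3$ of $\mathfrak q_3\to\g_3$ is isomorphic to $V$. The space $H_2(\g_{>0})_4$ has no $\mathfrak{so}(4)$-invariants.
\end{lem}

\begin{proof}
The space $\mathfrak q_3$ is the cokernel of the Jacobi map $S^3\g_1\to\g_1\otimes\g_2$. The kernel of this map is dual to the cubic part of $S(\g_1^*)/(\g_2^*)$. In coordinates $w,w'\in V$, the ideal is generated by $w\wedge w'$, $(w,w)$ and $(w,w')$.

Modulo $w\wedge w'$ the cubic part is $S^3V\otimes S^3\C^2$, of dimension $80$. The two remaining quadrics remove $12$ dimensions. Hence $\dim\mathfrak q_3=64-(120-68)=12$, while $\dim\g_3=8$. All $h_x$- and $h_y$-weights of the kernel are odd, so the kernel is $V$.

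The invariant $2$-chains of degree $4$ form a space of dimension $5$: four come from $\g_1\otimes\g_3$, and one is $t^2\wedge\xi_*$. They map onto the invariants of $\g_4$, which have dimension $2$. So the invariant cycles have dimension $3$. Consider the boundaries of
\[
\sum\theta_i\wedge\theta_i\wedge t^2,\qquad \sum t\xi_i\wedge t\xi_i\wedge\xi_*,\qquad \sum t\xi_i\wedge\theta_j\wedge t\xi_{ij}.
\]
The first is a nonzero multiple of $\sum\theta_i\wedge t\theta_i$. The second involves $t^2\wedge\xi_*$. Only the third involves $\sum\theta_j\wedge t^2\xi_j$. So they are linearly independent.
\end{proof}

Let $N=M(\mu)$, and let $\varphi\colon F_\lambda\to N_d$ be an $\mathfrak{so}(4)$-map with $G_i\varphi=0$ for all $i$. Define
\[
\omega(\theta_i)=0,\qquad\omega(G_i)=\theta_i\varphi .
\]
For isotropic $w$ we have $\theta_w^2=0$ and $G_w\theta_w=-\theta_wG_w$. So $\omega$ kills the relations \eqref{quad}. We find $\omega(\xi_*)=0$ and $\omega(t\xi_{12})=\theta_4\theta_3\varphi$, whence
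\begin{equation}\label{obs}
\omega(\rho)=(\theta_1\xi_*+\theta_2\theta_3\theta_4)\varphi .
\end{equation}

Suppose $m=n=0$, and identify $N$ with $U(\g_{<0})$. Write $\eta_i$ for the image of $\xi_i$, so that $\eta_i^2=\Theta$, and put $\eta_*=\eta_{1234}$ and $k=\mu_t+\kappa c$. From \eqref{br} we obtain
\[
[G_i,\Theta]=\eta_i,\quad[\theta_i,\Theta]=0,\quad[\xi_*,\Theta]=-C,\quad\xi_*\eta_{234}=\eta_1,\quad\xi_*\eta_*=2\Theta,
\]
and the following table, which remains valid under even permutations of the indices:
\begin{equation}\label{tab}
\begin{array}{c|c|c}
&\theta_1&G_1\\ \hline
\eta_1&-c&-k\\
\eta_2&0&0\\
\eta_{12}&-c\eta_2&(1-k)\eta_2\\
\eta_{23}&-\eta_4&-\kappa\eta_4\\
\eta_{123}&-c\eta_{23}+\eta_{14}&(2-k)\eta_{23}+\kappa\eta_{14}\\
\eta_{234}&\Theta&\kappa\Theta\\
\eta_*&-c\eta_{234}-\Theta\eta_1&(3-k)\eta_{234}-\kappa\Theta\eta_1
\end{array}
\end{equation}

\begin{prop}\label{exist}
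In the last five rows of \textup{(I)} we have $e(\lambda,\mu)\ne0$.
\end{prop}

\begin{proof}
\textbf{1)} Let $m=n=0$, $c\neq0$ and $\lambda=\mu[1,1;3]$. Choose $\kappa$ so that $k=2$. Identify $F_\lambda$ with $V$, and define $\varphi$ by $\varphi(\xi_1)=\eta_{234}+\kappa\Theta\eta_1$. By \eqref{tab}, $G_i\varphi=0$. The operators $\theta_4,\theta_3,\theta_2$ send $\varphi(\xi_1)$ successively to
\[
-c\eta_{23}+\eta_{14},\qquad(1-c^2)\eta_2,\qquad-c(1-c^2).
\]
Also $\theta_1\xi_*\varphi(\xi_1)=-c(1-\kappa c)$. Hence
\[
\omega(\rho)\xi_1=c\,(c^2-\mu_t),
\]
and $\omega(\rho)\xi_j=0$ for $j\ne1$ by equivariance. Taking $\mu_t\ne c^2$ shows that $\rho\ne0$ in $\mathfrak q$, so $\rho$ generates $H_2(\g_{>0})_3$. For $\mu_t=c^2$, then, $\omega$ is a cocycle.

\textbf{2)} Let $m=n=0$, $c=\pm1$ and $\lambda=\mu[0,0;4]$. Choose $\kappa$ so that $k=3$, and let $\varphi=\eta_*+\frac\kappa2\Theta^2$. Again $G_i\varphi=0$. The operators $\theta_4,\theta_3,\theta_2$ send $\varphi$ successively to
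\[
c\eta_{123}-\Theta\eta_4,\qquad-c^2\eta_{12}+c\eta_{34},\qquad c(1-c^2)\eta_1=0 .
\]
Also $\theta_1\xi_*\varphi=(2-\kappa c)\theta_1\Theta=0$. So $\omega(\rho)=0$. Since $\mathfrak{so}(4)$ acts trivially on $F_\lambda$ and $F_\mu$, only invariant relations matter in degree $4$. There are none by Lemma \ref{H2}, so $\omega$ is a cocycle.

\textbf{3)} Let $(m,n)=(0,1)$, $c=3/2$ and $\lambda=\mu[1,-1;3]$. Let $z$ be a highest weight vector of $F_\mu$. The vector $\psi=w_{--}z-w_{-+}f_yz$ is $\s_y$-invariant. We let $\varphi$ send the highest weight vector of $F_\lambda$ to $\Delta\psi$. By \eqref{Delta},
\[
X_{-\delta}\Delta\psi=(u+2)w_{+\delta}\psi,\qquad Y_{-\delta}\Delta\psi=(v+3)w_{+\delta}\psi .
\]
Hence $\theta_{-\delta}\Delta\psi=-2w_{+\delta}\psi$, and $G_i\varphi=0$ for a suitable $\kappa$.

The operator in \eqref{obs} is a component of an equivariant family indexed by $V$. Thus the obstruction is an $\mathfrak{so}(4)$-map $V\otimes F_\lambda\to F_\mu$. It is determined by its value on $w_{-+}\otimes\Delta\psi$, which is a linear combination of
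\[
\theta_{-+}\,\xi_*\Delta\psi\qquad\text{and}\qquad\theta_{++}\,\theta_{--}\theta_{-+}\Delta\psi .
\]
The vectors $\xi_*\Delta\psi$ and $\theta_{--}\theta_{-+}\Delta\psi$ of $N_1$ are $\s_y$-invariant. So they lie in the component $\mu[1,-1;1]$, which $\theta$ kills because $\ell_{+-}(\theta)=3-2c=0$. Hence $\omega$ is a cocycle.

It remains to see that $\omega$ is not a coboundary. In each case $\Hom_{\mathfrak{so}(4)}(F_\lambda,N_d)$ is spanned by $\varphi$ and a map $\Theta^j\varphi_0$, where $j\ge1$ and $\varphi_0$ has degree at most $1$. Moreover, $\theta\varphi$ is nonzero modulo $\Theta N$.

Suppose that $\omega$ is the coboundary of $\varphi'$. Then $\theta\varphi'=0$, so $\varphi'$ is a multiple of $\Theta^j\varphi_0$. Also $\xi_*\varphi'=\omega(\xi_*)=0$, whereas $\xi_*\Theta^j\varphi_0=-jc\,\Theta^{j-1}\varphi_0\neq0$. So $\varphi'=0$, contradicting $\omega\ne0$.
\end{proof}

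Together with section 4 and Propositions \ref{high} and \ref{low}, this proves (I), (II) and (III).

\section{Extensions for two critical weights}

One pair needs a direct computation.

\begin{lem}\label{special}
Let $N=M(\cw{-2,-2})$, $\widetilde N=\rad M(\cw{-3,-3})$ and $\lambda=\cw{1,1}$. Then $\cH(\lambda,N)=0$ and $\cH(\lambda,\widetilde N)=1$.
\end{lem}

\begin{proof}
We use \eqref{tab} with $c=\kappa=0$ and $k=2$. The vector $z=\Theta^{-1}\eta_*\in N[\Theta^{-1}]$ satisfies $G_iz=0$, $\theta_iz=-\eta_i$ and $\xi_*z=2$. So $N\oplus\C z$ is a nonsplit extension of $\C$ by $N$. By Lemma \ref{neg} it is isomorphic to $\widetilde N$.

Identify $F_\lambda$ with $V$. A cochain with values in $\widetilde N$ is given, for $S=G,\theta$ and $i\ne j$, by
\[
\omega(S_j)\xi_j=s_Sz+p_S\Theta,\qquad\omega(S_j)\xi_i=q_S\,\eta_{ij}+r_S\,{*\eta_{ij}} .
\]
Using the coboundaries of $\xi_1\mapsto\Theta\eta_1$ and $\xi_1\mapsto\eta_{234}$, we can arrange $p_G=p_\theta=0$ in exactly one way.

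Each of the five irreducible summands of the relations of degree $2$ and $3$ imposes one condition. Evaluate on $\xi_1$ the relations
\[
[G_1,G_2],\quad[\theta_1,\theta_2],\quad[G_1,\theta_2]+[G_2,\theta_1],\quad\sum_i[\theta_i,\theta_i],\quad\rho .
\]
This gives successively
\[
q_G=0,\quad r_\theta+s_\theta=0,\quad q_\theta+r_G+s_G=0,\quad 3r_\theta=s_\theta,\quad q_\theta=0 .
\]
For the last one, the earlier conditions give $\omega([\xi_*,G_1])\xi_1=2s_G-2s_G=0$ and $\omega(t\xi_{12})\xi_1=0$, while $(t\xi_{12})\eta_{12}=-2$.

The solutions form a line, on which $s_G\ne0$. So no nonzero solution takes values in $N$.
\end{proof}

\begin{prop}\label{chain}
Let $\mu=\cw{a,b}$ and $\lambda=\cw{a+d,b+d}$ be nonzero, with $d\ge1$ and $\lambda\ne\mu^+$. Then $e(\lambda,\mu)=0$.
\end{prop}

\begin{proof}
Suppose $e(\lambda,\mu)\ne0$. Note that $d\ge2$.

\textbf{1)} Assume that $b$ and $b+d$ lie on the same side of $-1$. Then $\lambda=\mu[p,\delta d;d]$ for some sign $\delta$, and $d\le3$ by \eqref{shift}.

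If $a$ and $a+d$ also lie on the same side, then $|p|=d=2$. In this case \eqref{shift} requires $I(\mu)_1$ to contain $\mu[p/2,\delta;1]=\mu^+$, which it does not.

Otherwise, since $\lambda\ne\mu^+$, we have $d=3$ and $a\in\{-2,-3\}$. Then \eqref{shift} requires $I(\mu)_2$ to contain $\mu[0,2\delta;2]$. For $a=-2$ this weight is $\mu^+$, and for $a=-3$ it lies in the radical by Remark \ref{rad2}. Both cases are contradictory.

\textbf{2)} By 1) and the symmetry, we may assume $b\le a\le-2$ and $b+d\ge0$. Put $a'=a+d$ and $b'=b+d$, so that $a'\geq b'$.

Suppose $b'=0$. Then $a'\ge1$, $c\ne0$ and $d\ge3$. We have $\mu'=\cw{-a-1,d-1}$. Also $\lambda'=\cw{-a',0}$ if $a'\ge2$, and $\lambda'=\cw{0,1}$ if $a'=1$. The equality $\mu'=(\lambda')^+$ is equivalent to $\lambda=\mu^+$. So $e(\mu',\lambda')=0$ by 1), contradicting Lemma \ref{dual}.

Suppose $b'\ge1$. By Lemma \ref{tops},
\[
P=a'+1,\quad r=b'-1,\quad P'=-a,\quad r'=-b-2,\quad D=d-1 .
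\]
Thus $D-p=-2a-2\ge2$ and $D+p=2a'\ge2$. If $D=2$, the pair is $(\cw{1,1},\cw{-2,-2})$, which is excluded by Lemma \ref{special}.

Otherwise Proposition \ref{bound} applies and gives $|p|\le1$. If $p=0$, then $D=4$ and $a=-3$, so $r'\ge1$, which is excluded. If $|p|=1$, then $D=3$ and $(\lambda,\mu)$ is one of
\[
(\cw{2,2},\cw{-2,-2}),\qquad(\cw{2,1},\cw{-2,-3}),\qquad(\cw{1,1},\cw{-3,-3}).
\]
The first two satisfy none of (2a), (2b), (2c). The third is dual to the first.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\lambda,\mu$ be critical, with $d\ge1$. By Proposition \ref{chain} and Lemma \ref{neg}, no composition factor of $\rad M(\lambda)$ has a nonsplit extension by $I(\mu)$. So \eqref{LES} gives
\begin{equation}\label{eH}
e(\lambda,\mu)=\cH(\lambda,I(\mu)).
\end{equation}
This also holds when $\lambda$ or $\mu$ is zero. Proposition \ref{low} now yields $e(\mu^+,\mu)=2$ when $\mu^+$ has degree $1$ or $2$.

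Up to symmetry, the only remaining pair is $(\cw{0,1},\cw{-3,-2})$. It is dual to the pair $(\cw{2,1},\cw{1,0})$, of degree $1$. The rest of (IV) is contained in Lemmas \ref{neg} and \ref{self} and Proposition \ref{chain}.
\end{proof}

\section{Extensions of Verma modules and blocks}

By \eqref{HS} and Theorem \ref{known}, computing $\Ext^1(M(\lambda),M(\mu))$ amounts to computing $\cH(\lambda,M(\mu))$. For two generic weights the answer is (I). If only $\mu$ is generic, duality replaces $(\lambda,\mu)$ by $(\mu^\vee,\lambda^\vee)$. So the following result covers all remaining cases. Put $e_+(\lambda,\mu)=e(\lambda,\mu)$ if $\mu_t-\lambda_t\in\Z_{>0}$, and $e_+(\lambda,\mu)=0$ otherwise.

\begin{cor}\label{verma}
Let $\mu$ be critical. Then
\[
\cH(\lambda,M(\mu))=e_+(\lambda,\mu)+e_+(\lambda,\mu^+),
\]
where the last term is omitted for $\mu=\cw{-2,-2}$. There are two exceptions:
\[
\cH(0,M(\cw{-3,-3}))=0,\qquad\cH(\cw{1,1},M(\cw{-3,-3}))=1 .
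\]
\end{cor}

\begin{proof}
By \eqref{eH}, $\cH(\lambda,I(\nu))=e_+(\lambda,\nu)$ for every critical $\nu$ and every $\lambda$. This settles $\mu=\cw{-2,-2}$.

For other $\mu$, let $j\geq1$ be the degree of $\mu^+$. By Theorem \ref{main}, $H^1(\g_{>0},I(\mu))$ lies in degrees at most $\max(2,j)$. On the other hand, $H^2(\g_{>0},\rad M(\mu))$ lies in degrees at least $j+2$. So the connecting map between them vanishes. The connecting map from $H^0(\g_{>0},I(\mu))$ vanishes too. Hence
\[
\cH(\lambda,M(\mu))=\cH(\lambda,I(\mu))+\cH(\lambda,\rad M(\mu)).
\]
This proves the formula for $\mu\ne\cw{-3,-3}$.

For $\mu=\cw{-3,-3}$, with the notation of Lemma \ref{special}, we have the exact sequence
\[
0\to\C\to H^1(\g_{>0},N)\to H^1(\g_{>0},\widetilde N)\to\g_1^* .
\]
It shows that the multiplicities for $N$ and $\widetilde N$ agree for $\lambda\ne0,\cw{1,1}$, and that $\cH(0,\widetilde N)=0$. Lemma \ref{special} gives the last value.
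\end{proof}

\begin{cor}\label{blocks}
In the category of $\g$-modules of finite length with composition factors of the form $I(\mu)$, the blocks are parametrized by
\[
c\in\C,\qquad m+n\in\Z/2\Z,\qquad m+\mu_t\in\C/2\Z .
\]
Every block has wild representation type.
\end{cor}

\begin{proof}
By Theorem \ref{main}, these three quantities are constant on blocks. Fix their values.

Critical weights satisfy $|m-n|\le|2c|$. So all weights in the region $m-n>|2c|$ are generic, and they are linked to each other by the extensions of degree $1$ in (I).

Let $\mu$ be generic. The two weights $(m+1,n+\delta,\mu_t\pm1,c)$ cannot both be critical, since this would require $|u|=|u+2|=m+2$. So $\mu$ is linked to one of them. Taking $\delta=-1$ whenever $n>0$, and repeating, we reach the region above.

Let $\mu\ne0$ be critical. At least one weight $\mu[\ep,\delta;1]$ is different from $\mu^+$. It is generic, and it is linked to $\mu$ by (II). Finally, $0$ is linked to $\cw{1,1}$. This proves the first claim.

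Choose $\mu$ in the given block with $n\ge1$ and $m-n>|2c|+2$. The four weights $\mu[\ep,\delta;1]$ and the weight $\mu[0,0;2]$ give five distinct modules $Q_i$ with $\Ext^1(Q_i,I(\mu))\ne0$. Fix a nonzero class in each of these spaces. A family of linear maps $U_i\to U_0$ then defines an extension of $\bigoplus_iQ_i\otimes U_i$ by $I(\mu)\otimes U_0$. Since $\Hom(Q_i,I(\mu))=0$, this is a fully faithful exact functor from the representations of the five-subspace quiver, which is wild.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} Bagnoli L. \textit{Computation of the homology of the complexes of finite Verma modules for $K'_4$}, arXiv:2108.00458.
\bibitem{BC} Bagnoli L., Caselli F. \textit{Classification of finite irreducible conformal modules for $K'_4$}, arXiv:2103.16374.
\bibitem{BBO} Ben Ammar M., Ben Fraj N., Omri S. \textit{The binary invariant differential operators on weighted densities on the superspace $\mathbb R^{1|n}$ and cohomology}, arXiv:0912.5070.
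\bibitem{BKL} Boyallian C., Kac V.G., Liberati J. \textit{Irreducible modules over finite simple Lie conformal superalgebras of type K}, J. Math. Phys. 51 (2010).
\bibitem{BKL2} Boyallian C., Kac V.G., Liberati J. \textit{Classification of finite irreducible modules over the Lie conformal superalgebra $CK_6$}, Comm. Math. Phys. 317 (2013), 503--546.
\bibitem{BKLR} Boyallian C., Kac V.G., Liberati J., Rudakov A. \textit{Representations of simple finite Lie conformal superalgebras of type W and S}, J. Math. Phys. 47 (2006).
\bibitem{CCK} Cantarini N., Caselli F., Kac V.G. \textit{Lie conformal superalgebras and duality of modules over linearly compact Lie superalgebras}, Adv. Math. 378 (2021), 107523.
\bibitem{CK} Cheng S.-J., Kac V.G. \textit{Conformal modules}, Asian J. Math. 1 (1997), 181--193.
\bibitem{CKW1} Cheng S.-J., Kac V.G., Wakimoto M. \textit{Extensions of conformal modules}, in: Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser (1998).
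\bibitem{CKW2} Cheng S.-J., Kac V.G., Wakimoto M. \textit{Extensions of Neveu--Schwarz conformal modules}, J. Math. Phys. 41 (2000).
\bibitem{CL} Cheng S.-J., Lam N. \textit{Finite conformal modules over $N=2,3,4$ superconformal algebras}, J. Math. Phys. 42 (2001), 906--933.
\bibitem{FK} Fattori D., Kac V.G. \textit{Classification of finite simple Lie conformal superalgebras}, J. Algebra 258 (2002), 23--59.
\bibitem{FF} Feigin B.L., Fuchs D.B. \textit{Homology of the Lie algebra of vector fields on the line}, Funct. Anal. Appl. 14 (1980), 201--212.
\bibitem{HL} Hu J., L\"u R. \textit{Simple modules over the contact superconformal algebras $\mathcal K(n)$ for $n\ge4$}, arXiv:2612.11114.
\bibitem{La} Lam N. \textit{Extensions of modules over supercurrent conformal algebras}, Comm. Algebra 29 (2001).
\bibitem{MMZ} Mart\'inez C., Mathieu O., Zelmanov E. \textit{Cuspidal modules over superconformal algebras of rank $\ge1$}, arXiv:2505.20974.
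\bibitem{MZ} Mart\'inez C., Zelmanov E. \textit{Irreducible representations of the exceptional Cheng--Kac superalgebra}, Trans. Amer. Math. Soc. 366 (2014), 5853--5876.
\end{thebibliography}

\end{document}
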